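\documentclass[a4paper,10pt]{amsart}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem*{Question}{Question}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\cO}{\mathcal O}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\GL}{GL}

\title{The boundedness of Galois covers with Hodge structures of K3 type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\subjclass[2020]{14J29, 14J50, 14C30, 14E20, 20C15}
\keywords{Galois covers, K3 surfaces, surfaces of general type, Hodge structures, rational representations}

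\begin{abstract}
A finite group $G$ acting on a complex projective surface $S$ splits the Hodge structure $H^2(S,\QQ)$ into factors, indexed by the irreducible rational representations of $G$. We prove that if every factor has $h^{2,0}\le m$, then $p_g(S)\le C^m$ for an absolute constant $C$, and that exponential growth does occur. Nothing is assumed about the group, the quotient surface or the branch locus. For $m=1$ it follows that the minimal surfaces of general type whose transcendental cohomology is split by a finite group into pieces of K3 type form finitely many families. For splittings of this kind, a question of Laterveer therefore has a negative answer for all large $p_g$. The same method shows that if the complex multiplicities in the canonical representation of a surface of general type are bounded, then $G$ has an abelian subgroup of bounded index and bounded rank.
\end{abstract}

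\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

A Hodge structure of weight two is of \emph{K3 type} if $h^{2,0}=1$. Since Morrison's work on surfaces of geometric genus one \cite{Mor87}, these Hodge structures have been used to carry results from K3 surfaces over to surfaces of general type. For a surface with $p_g>1$ one first has to break the transcendental cohomology into pieces of K3 type, and the usual tool is a finite group of automorphisms. Cases of the Tate, Mumford--Tate and Voisin conjectures have been obtained in this way, see \cite{FPU26,GP22,Lat19,Lat20}. Having constructed surfaces with three such pieces, Laterveer asked how far one can go.

\begin{Question}[cf.\ {\cite[Question 7.7]{Lat19}}]
For which $g\ge4$ is there a surface of general type with $p_g=g$ whose transcendental cohomology is a sum of $g$ Hodge structures of K3 type?
\end{Question}

Fallucca, Penegini and Ulivi \cite{FPU26} study this question for $(\ZZ/p)^k$-covers of $\PP^2$ with a simple normal crossing branch divisor, asking that the cyclic intermediate covers have $p_g\le1$. For $k\ge2$ they find $195$ families, and the largest geometric genus among them is $27$. Bidouble covers of rational surfaces had been studied from the same point of view by Garbagnati and Penegini \cite{GP22}. Both papers rely on the building data of abelian covers. They leave open the possibility that non-abelian groups, other base surfaces or more singular branch curves produce examples with $p_g$ arbitrarily large.

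We show that this does not happen. Call a dominant rational map of surfaces \emph{Galois} if it induces a Galois extension of function fields. We consider surfaces $S$ with the following property, which is satisfied by the covers classified in \cite{FPU26}.

\begin{description}
\item[Property $\bigstar$] The space $H^0(S,\omega_S)$ is spanned by forms pulled back along Galois rational maps from $S$ to surfaces of geometric genus one.
\end{description}

\begin{theorem}\label{thm:main1}
The minimal surfaces of general type with Property $\bigstar$ form finitely many deformation families. In particular, their geometric genus is bounded.
\end{theorem}

We deduce this from an inequality valid for every finite group acting on any surface. Let $G\le\Aut(S)$ be finite. For an irreducible $\QQ G$-module $W$, set $H_W:=\Hom_G(W,H^2(S,\QQ))$. There is an isomorphism of rational Hodge structures
\begin{equation}\label{eq:dec}
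H^2(S,\QQ)\cong\bigoplus_W H_W^{\oplus n_W},
\end{equation}
where $n_W$ is the multiplicity of $W$ in $\QQ G$. It is the finest decomposition that idempotents of $\QQ G$ can produce, and is the weight two version of the group algebra decomposition of an abelian variety \cite{LR04}. We define
\[
m(S,G):=\max_W\, h^{2,0}(H_W).
\]
Thus $m(S,G)=1$ says that $G$ splits the transcendental cohomology into $p_g(S)\ge1$ pieces of K3 type, whether or not they come from quotient surfaces. Our main result is the following.

\begin{theorem}\label{thm:main2}
There is an absolute constant $C$ with the following properties. Let $S$ be a smooth projective surface, let $G\le\Aut(S)$ be a finite group, and let $m=m(S,G)$.
\begin{enumerate}
\item We have $p_g(S)\le C^{m}$.
\item If $S$ is minimal of general type, then $K_S^2\le C^{m+1}$ and $|G|\le C^{m+1}$. For each $m$, the canonical models of these surfaces, together with their $G$-actions, form a bounded family.
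\end{enumerate}
The order of growth is optimal: for every $m\ge2$ there is a minimal surface of general type $S$ with a group $G$ such that $m(S,G)=m$ and $p_g(S)>4^m$.
\end{theorem}

It is essential to work over $\QQ$. On a Fermat surface of any degree, each complex character of the diagonal group occurs at most once in $H^0(S,\omega_S)$. A byproduct of the proof is that such behaviour requires an almost abelian group.

\begin{theorem}\label{thm:main3}
Let $S$ be a minimal surface of general type and let $G\le\Aut(S)$. Assume that every irreducible complex representation of $G$ occurs in $H^0(S,\omega_S)$ with multiplicity at most $\mu$. Then $G$ has an abelian normal subgroup whose index and number of generators are bounded in terms of $\mu$ only.
\end{theorem}

The proof of Theorem \ref{thm:main2} does not compute any Hodge number of a factor. The Bogomolov--Miyaoka--Yau inequality and the linear bound on automorphism groups, first proved for surfaces by Xiao \cite{Xiao}, make $H^0(S,\omega_S)$ at least a fixed proportion of the size of the regular representation. When $m$ is small, this forces $G$ to have many rational representations of small dimension. On the other hand, a theorem of Hacon, McKernan and Xu \cite{HMX13} gives an invariant curve of controlled genus, from which we read off that $G$ has few generators. A group with few generators has few small rational representations, and comparing the two counts bounds $|G|$.

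\begin{remark}
We do not compute $C$, and we do not list the families of Theorem \ref{thm:main1}. Example \ref{ex:289} shows that the list reaches at least $p_g=289$. Nor do we settle Laterveer's question for splittings that are not induced by automorphisms of $S$. If the Jacobian of a curve $X$ is isogenous to a product of elliptic curves, then the transcendental cohomology of $X\times X$ splits into pieces of K3 type. A bound for arbitrary splittings would thus answer the question of Ekedahl and Serre on the genus of such curves \cite{ES93,CLZ17}, which to our knowledge is open.
\end{remark}

The paper is organized as follows.

In Section \ref{sec:hodge} we set up the decomposition \eqref{eq:dec}, relate it to Property $\bigstar$, and show that small factors force many small representations.

Section \ref{sec:gen} contains the geometry. We bound the product of the order of the group and its number of generators linearly in $p_g$.

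In Section \ref{sec:groups} we count rational representations. The sharp count quotes two results that depend on the classification of finite simple groups. The boundedness statements do not need them, see Remark \ref{rem:elementary}.

The three theorems are proved in Section \ref{sec:proofs}. Section \ref{sec:examples} contains explicit examples, including those which show that the order of growth is optimal.

\begin{center}
\textsc{Notation and conventions}
\end{center}

The ground field is $\CC$. Unless stated otherwise, a surface is smooth, connected and projective. We write $p_g(S)$, $\chi(\cO_S)$ and $e(S)$ for its geometric genus and its holomorphic and topological Euler characteristics. If $H\le\Aut(S)$ is finite, then $p_g(S/H)$ is the geometric genus of a resolution of $S/H$. It equals $\dim H^0(S,\omega_S)^H$, because quotient singularities are rational.

For a finite group $G$, we denote by $d(G)$ the least \emph{positive} integer $d$ such that $G$ is generated by $d$ elements. For a real number $D$, we denote by $r_D(G)$ the number of isomorphism classes of irreducible $\QQ G$-modules of dimension at most $D$.

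Logarithms are to base $2$, and all constants implied by $O(\cdot)$ are absolute.

\section{General results on the Hodge structures of Galois covers}\label{sec:hodge}

Let $G$ be a finite group, and let $W$ run over the irreducible $\QQ G$-modules. We have $\QQ G\cong\bigoplus_W W^{\oplus n_W}$ with $n_W=\dim_\QQ W/\dim_\QQ\End_G(W)$. Hence
\begin{equation}\label{eq:regular}
\sum_W n_W\dim W=|G|\qquad\text{and}\qquad n_W\le\dim W .
\end{equation}
For a finite-dimensional complex representation $M$ of $G$, put
\[
h_W(M):=\dim_\CC\Hom_{\QQ G}(W,M),\qquad m(M):=\max_W h_W(M).
\]
Since $M=\Hom_{\QQ G}(\QQ G,M)$, we get
\begin{equation}\label{eq:dimM}
\dim M=\sum_W n_W\,h_W(M)\le m(M)\,|G| .
\end{equation}
If $h_W(M)\ne0$, then $W$ embeds in $M$. So $m(M)$ does not change when $G$ is replaced by its image in $\GL(M)$.

Now let $G$ act on a surface $S$. Give $W$ the trivial Hodge structure. Then $H_W$ is a Hodge substructure of $W^\vee\otimes H^2(S,\QQ)$, and \eqref{eq:dec} follows by applying $\Hom_G(-,H^2(S,\QQ))$ to the decomposition of $\QQ G$. With $M=H^0(S,\omega_S)$ we have $h^{2,0}(H_W)=h_W(M)$, and therefore $m(S,G)=m(M)$.

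\begin{lemma}\label{lem:quotients}
Let $H_1,\dots,H_s$ be subgroups of $G$ such that the subspaces $H^0(S,\omega_S)^{H_i}$ span $H^0(S,\omega_S)$. Then $m(S,G)\le\max_i p_g(S/H_i)$.
\end{lemma}

\begin{proof}
Let $M=H^0(S,\omega_S)$ and suppose that $h_W(M)\ne0$. The central idempotent of $\QQ G$ attached to $W$ is nonzero on $M$, hence on some $M^{H_i}$. This forces $W^{H_i}\ne0$. By Frobenius reciprocity, $W$ is a direct summand of $\QQ[G/H_i]$. Thus
\[
h_W(M)\le\dim_\CC\Hom_{\QQ G}(\QQ[G/H_i],M)=\dim M^{H_i}=p_g(S/H_i).\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:mass}
Let $M\ne0$ be a complex representation of $G$, let $m=m(M)$, and put
\[
D:=\frac{2m\,|G|}{\dim M}.
\]
Then $D\ge2$ and $|G|\le D^2\,r_D(G)$.
\end{lemma}

\begin{proof}
The first claim follows from \eqref{eq:dimM}. By \eqref{eq:regular},
\[
\sum_{\dim W\le D}n_W\le D\,r_D(G)\qquad\text{and}\qquad\sum_{\dim W>D}n_W\le\frac{|G|}{D}=\frac{\dim M}{2m}.
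\]
Inserting these in \eqref{eq:dimM} gives $\dim M\le mD\,r_D(G)+\frac12\dim M$. Hence
\[
|G|=D\,\frac{\dim M}{2m}\le D^2\,r_D(G).\qedhere
\]
\end{proof}

\section{The order and the generators of the Galois group}\label{sec:gen}

The goal of this section is the following estimate.

\begin{theorem}\label{thm:gen}
There is an absolute constant $A$ with the following property. Let $S$ be a surface with $p_g(S)\ge2$, let $G\le\Aut(S)$ be finite, and let $\overline G$ be the image of $G$ in $\GL(H^0(S,\omega_S))$. Then
\[
d(\overline G)\,|\overline G|\le A\,p_g(S).
\]
\end{theorem}

Since $p_g(S)\ge2$, the Kodaira dimension of $S$ is $1$ or $2$. The group $G$ acts on the unique minimal model, with the same representation on holomorphic $2$-forms. So we may assume that $S$ is minimal. We treat the two cases in Propositions \ref{prop:gentype} and \ref{prop:elliptic}. Both use a classical fact about curves.

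\begin{lemma}\label{lem:curve}
If a finite group $G$ acts faithfully on a smooth connected projective curve of genus $g$, then
\[
d(G)\,|G|\le4|G|+4\max(g-1,0).
\]
\end{lemma}

\begin{proof}
Let $\gamma$ be the genus of the quotient and let $r$ be the number of branch points. The group $G$ is a quotient of the fundamental group of the complement of these points, so it is generated by $2\gamma+r$ elements. The Riemann--Hurwitz formula gives $2g-2\ge|G|\,(2\gamma-2+r/2)$. Hence $2\gamma+r\le4+4(g-1)/|G|$.
\end{proof}

\subsection{Surfaces of general type}

Let $S$ be a minimal surface of general type and let $G\le\Aut(S)$. Let $\pi\colon S\to Y=S/G$ be the quotient map, and define the $\QQ$-divisor $\Delta$ by the ramification formula $K_S=\pi^*(K_Y+\Delta)$. The volume of $K_Y+\Delta$ is $K_S^2/|G|$, and
\[
H^0(Y,\lfloor\nu(K_Y+\Delta)\rfloor)=H^0(S,\nu K_S)^G\qquad\text{for all }\nu\ge1.
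\]
The pair $(Y,\Delta)$ is a global quotient in the sense of \cite{HMX13}. We use the following result in dimension two.

\begin{theorem}[{\cite[Theorem 1.4]{HMX13}}]\label{thm:HMX}
There are absolute constants $\delta>0$ and $\nu\in\ZZ_{>0}$ such that, for every pair $(Y,\Delta)$ as above, the volume of $K_Y+\Delta$ is at least $\delta$, and $|\lfloor\nu(K_Y+\Delta)\rfloor|$ maps $Y$ birationally onto its image.
\end{theorem}

We also use the Bogomolov--Miyaoka--Yau inequality \cite[Chapter VII]{BHPV}, in the form
\begin{equation}\label{eq:BMY}
K_S^2\le9\chi(\cO_S)\le9\,(p_g(S)+1).
\end{equation}

\begin{proposition}\label{prop:gentype}
Put $A_0:=4/\delta+2\nu(\nu+1)$. If $S$ is a minimal surface of general type and $G\le\Aut(S)$, then
\[
d(G)\,|G|\le A_0K_S^2 .
\]
If moreover $p_g(S)\ge1$, then $d(\overline G)\,|\overline G|\le d(G)\,|G|\le18A_0\,p_g(S)$.
\end{proposition}

\begin{proof}
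Consider the linear system on $S$ defined by $H^0(S,\nu K_S)^G$. Its members and its fixed part are $G$-stable. Let $\Gamma$ be a general member of its moving part. By Theorem \ref{thm:HMX} the associated rational map has two-dimensional image, so $\Gamma$ is reduced and irreducible by Bertini's theorem.

The curve $\Gamma$ is $G$-stable. As it moves, it is not one of the finitely many curves fixed pointwise by a nontrivial element of $G$. Hence $G$ acts faithfully on the normalization of $\Gamma$, whose genus we call $g$.

Since $K_S$ is nef and $\nu K_S-\Gamma$ is linearly equivalent to an effective divisor, we have $0\le K_S\Gamma\le\nu K_S^2$. The Hodge index theorem gives $\Gamma^2\le(K_S\Gamma)^2/K_S^2\le\nu^2K_S^2$. By adjunction,
\[
2g-2\le K_S\Gamma+\Gamma^2\le\nu(\nu+1)K_S^2 .
\]
Theorem \ref{thm:HMX} also gives $|G|\le K_S^2/\delta$. The first inequality now follows from Lemma \ref{lem:curve}, and the second from \eqref{eq:BMY}.
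\end{proof}

\subsection{Properly elliptic surfaces}

\begin{proposition}\label{prop:elliptic}
Let $S$ be a minimal surface of Kodaira dimension one with $p_g(S)\ge2$, and let $G\le\Aut(S)$ be finite. Then $d(\overline G)\,|\overline G|\le5184\,p_g(S)$.
\end{proposition}

\begin{proof}
The elliptic fibration $f\colon S\to B$ is given by a pluricanonical system, so it is $G$-equivariant. Let $b$ be the genus of $B$, and write $\chi=\chi(\cO_S)$ and $p_g=p_g(S)$. We use the following facts from \cite[Chapters III and V]{BHPV}. The sheaf $f_*\omega_S$ is a line bundle of degree $\chi+2b-2$. The Euler numbers of the fibres are nonnegative, and their sum is $e(S)=12\chi$.

Let $G_0$ be the kernel of the action on $B$, and let $G_B=G/G_0$. An element of $G_0$ acts $\cO_B$-linearly on $f_*\omega_S$, hence by a constant. This is the constant by which it acts on the holomorphic $1$-form of a general fibre, a curve of genus one. So the image of $G_0$ in $\overline G$ is cyclic of order at most $6$, and
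\[
d(\overline G)\,|\overline G|\le6\,(d(G_B)+1)\,|G_B|\le12\,d(G_B)\,|G_B| .
\]
It remains to prove that $d(G_B)\,|G_B|\le432\,p_g$.

Assume first that $b\ge2$. By Riemann--Roch, $p_g\ge b-1$. By the Hurwitz bound, $|G_B|\le84(b-1)$. So Lemma \ref{lem:curve} gives $d(G_B)\,|G_B|\le340\,p_g$.

Assume now that $b\le1$. Then $d(G_B)\le4$ by Lemma \ref{lem:curve}. Since $p_g\ge2$, Riemann--Roch gives $\chi=p_g+1-b$, and hence $24\le e(S)\le18p_g$. Let $Z\subset B$ be the set of points whose fibre has positive Euler number. It is nonempty and $G_B$-stable, and $|Z|\le18p_g$. We claim that some point of $Z$ has a stabilizer of order at most $6$. This gives $|G_B|\le108\,p_g$ and finishes the proof.

If $b=1$, every point of $B$ has this property. If $b=0$, the list of finite subgroups of $\mathrm{PGL}_2(\CC)$ shows that at most two points have a stabilizer of order greater than $5$. So it is enough to show that $|Z|\ge3$.

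The relatively minimal Jacobian fibration of $f$ has fibres with the same Euler numbers as those of $f$, and it is smooth over $\PP^1\setminus Z$. If $|Z|\le2$, the universal cover of $\PP^1\setminus Z$ is $\CC$, so the period map to the upper half plane is constant. Then the $j$-invariant is constant, and there is no fibre of type $I_n$ or $I_n^*$ with $n\ge1$. All other Kodaira fibres have Euler number at most $10$. Thus $e(S)\le20$, a contradiction.
\end{proof}

Theorem \ref{thm:gen} follows, with $A=\max(18A_0,5184)$.

\section{Finite groups with many small rational representations}\label{sec:groups}

In this section we prove the following result.

\begin{theorem}\label{thm:groups}
There is an absolute constant $c>1$ with the following property. If $G$ is a finite group and $D\ge2$ is a real number with $|G|\le D^2\,r_D(G)$, then
\[
|G|\le c^{\,d(G)D}.
\]
\end{theorem}

\begin{remark}\label{rem:elementary}
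A weaker bound is elementary. A $\QQ G$-module of dimension $n\le D$ contains a $G$-stable lattice. By Minkowski's lemma, its kernel equals the kernel of the reduction $G\to\GL_n(\mathbb F_3)\subset\GL_{\lfloor D\rfloor}(\mathbb F_3)$. So there are at most $3^{d(G)D^2}$ possible kernels, each of index at most $3^{D^2}$. It follows that $r_D(G)\le3^{(d(G)+1)D^2}$.

Used in Section \ref{sec:proofs} in place of Theorem \ref{thm:groups}, this gives $p_g(S)\le2^{O(m^2)}$. That suffices for Theorem \ref{thm:main1} and for the boundedness in Theorem \ref{thm:main2}.
\end{remark}

For the sharp bound we quote two results. Let $k(G)$ be the number of conjugacy classes of $G$. Let $F(G)$ be its Fitting subgroup, that is, its largest nilpotent normal subgroup.

\begin{theorem}[{Guralnick--Robinson \cite[Theorem 10]{GR06}}]\label{thm:GR}
Every finite group $G$ satisfies $k(G)/|G|\le[G:F(G)]^{-1/2}$.
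\end{theorem}

\begin{theorem}[{see Pyber \cite{Pyb93}}]\label{thm:Pyber}
For $x\ge2$, there are at most $2^{O(\log^3x)}$ isomorphism classes of groups of order at most $x$.
\end{theorem}

A group of order at most $x$ is generated by at most $\log x$ elements. Hence it has at most $2^{\log^2x}$ subgroups, and at most $2^{\log^2x}$ homomorphisms to any given group of order at most $x$.

\begin{lemma}\label{lem:normal}
Let $H$ be a finite group generated by $e$ elements, and let $F_0$ be a normal subgroup of index at most $t$, where $t\ge2$. For $f\ge1$, the number of normal subgroups $N$ of $H$ with $|F_0N/N|\le f$ is at most
\[
2^{O(\log^3(tf))}f^{\,e}.
\]
\end{lemma}

\begin{proof}
Given $N$, put $Q=H/N$ and $P=F_0N/N$. Then $|Q|\le tf$, and the map $H\to Q/P$ factors through $H/F_0$. By Theorem \ref{thm:Pyber} and the observation after it, there are at most $2^{O(\log^3(tf))}$ choices for the abstract group $Q$, the normal subgroup $P$, and the homomorphism $H/F_0\to Q/P$. Once these are fixed, there are at most $|P|^e\le f^e$ homomorphisms $H\to Q$ lifting $H\to Q/P$. The subgroup $N$ is the kernel of one of them.
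\end{proof}

A rational representation is \emph{primitive} if it is irreducible and not induced from a rational representation of a proper subgroup. The next lemma is a form of the classical description of primitive linear groups, cf.\ \cite{Sup76}.

\begin{lemma}\label{lem:primitive}
Let $Q$ be a finite group with a faithful primitive rational representation $U$ of dimension $n$. Then every nilpotent normal subgroup $P$ of $Q$ has order at most $2n^5$.
\end{lemma}

\begin{proof}
Let $Z$ be maximal among the abelian normal subgroups of $Q$ contained in $P$. By Clifford's theorem $U$ is isotypic as a $\QQ Z$-module, so the image of $\QQ Z$ in $\End(U)$ is a field $E$. Thus $Z\subset E^\times$ is cyclic, of some order $a$ with $\varphi(a)=[E:\QQ]\le n$. Therefore
\[
|Z|=a\le2\varphi(a)^2\le2n^2 .
\]
Let $P_1$ be the centralizer of $Z$ in $P$. Then $[P:P_1]\le|\Aut(Z)|=\varphi(a)\le n$. It remains to prove that $[P_1:Z]\le n^2$.

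Let $P_2\le P_1$ be the preimage of the centre of $P_1/Z$. It is normal in $Q$. Its centre is abelian, normal in $Q$ and contains $Z$, so it equals $Z$. Let $R$ be the centralizer of $P_2$ in $P_1$. Then $R/Z$ is a normal subgroup of the nilpotent group $P_1/Z$, and it meets the centre $P_2/Z$ trivially. Hence $R=Z$.

For $x\in P_1$ and $y\in P_2$, the commutator $[x,y]=xyx^{-1}y^{-1}$ lies in $Z$, which is central in $P_1$. So $x\mapsto[x,-]$ is a homomorphism $P_1\to\Hom(P_2/Z,Z)$ with kernel $R=Z$. As $Z$ is cyclic, we obtain $[P_1:Z]\le[P_2:Z]$.

Finally, $P_2$ acts $E$-linearly on $U$. Each $y\in P_2$ is an eigenvector for the conjugation action of $P_2$ on $\End_E(U)$, with character $[-,y]\colon P_2\to E^\times$. Different cosets of $Z$ give different characters, because $Z$ is the centre of $P_2$. So representatives of these cosets are linearly independent over $E$, and $[P_2:Z]\le\dim_E\End_E(U)\le n^2$.
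\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:groups}]
Write $d=d(G)$ and $F=F(G)$. We have $k(G)\ge r_D(G)\ge|G|/D^2$, so Theorem \ref{thm:GR} gives $[G:F]\le D^4$. Consequently, if $H\le G$ has index $k$, then $F\cap H$ is a nilpotent normal subgroup of $H$ of index at most $D^4$. Moreover, $H$ is generated by $dk$ elements, by Schreier's formula.

\medskip
\noindent\textbf{Claim.} For $k\le D$, the group $G$ has at most $2^{O(\log^4D)}\,4^{dk}$ subgroups of index $k$.

\medskip
Assume the Claim, and let $W$ be an irreducible $\QQ G$-module of dimension at most $D$. Choose a subgroup $H$ that is minimal among those from which $W$ is induced. Then $W=\mathrm{Ind}_H^GU$ with $U$ primitive. Put $k=[G:H]$ and $n=\dim U$, so that $kn\le D$. Let $N$ be the kernel of the action of $H$ on $U$. By Lemma \ref{lem:primitive}, the image of $F\cap H$ in $H/N$ has order at most $2n^5$. We now count the choices.
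\begin{itemize}
\item There are at most $D^2$ choices for $(k,n)$.
\item There are at most $2^{O(\log^4D)}\,4^{dD}$ choices for $H$, by the Claim.
\item There are at most $2^{O(\log^3D)}(2n^5)^{dk}$ choices for $N$, by Lemma \ref{lem:normal}. Since $2n^5\le32^n$, we have $(2n^5)^{dk}\le32^{dD}$.
\item There are at most $|H/N|\le2D^9$ choices for $U$.
\end{itemize}
Hence
\[
|G|\le D^2\,r_D(G)\le2^{O(\log^4D)}\,128^{dD}.
\]
The theorem follows, because $\log^4D=O(D)$ and $d\ge1$.

\medskip
\noindent\emph{Proof of the Claim.} We count along chains of maximal subgroups, as is usual in subgroup growth \cite{LS03}. A subgroup of index $k$ is the last term of a chain $G=H_0>H_1>\dots>H_l$ in which each term is maximal in the previous one. Put $k_i=[G:H_i]$ and $q_i=k_{i+1}/k_i\ge2$. Then $l\le\log D$, so there are at most $2^{\log^2D}$ sequences $(q_0,\dots,q_{l-1})$. Fix one of them.

Suppose that $H_i$ has been chosen. Let $N$ be the kernel of its action on $H_i/H_{i+1}$, and let $P$ be the image of $F\cap H_i$ in the primitive permutation group $H_i/N$. If $P\ne1$, then its centre is a nontrivial abelian normal subgroup of $H_i/N$. Such a subgroup is transitive, hence regular and equal to its own centralizer. So $|P|\le q_i$ in all cases.

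By Lemma \ref{lem:normal} there are at most $2^{O(\log^3D)}q_i^{dk_i}$ choices for $N$. As $|H_i/N|\le D^5$, there are then at most $2^{O(\log^2D)}$ choices for $H_{i+1}$. Multiplying over $i$ proves the Claim, since $q_i^{k_i}\le2^{q_ik_i}=2^{k_{i+1}}$ and $k_1+\dots+k_l\le2k$.
\end{proof}

\section{The boundedness of surfaces with Property \texorpdfstring{$\bigstar$}{*}}\label{sec:proofs}

\begin{proof}[Proof of Theorem \ref{thm:main2}]
For (1), we may assume that $p_g(S)\ge2$. We apply Lemma \ref{lem:mass} to the representation $H^0(S,\omega_S)$ of $\overline G$. With $D=2m|\overline G|/p_g(S)$, it gives $D\ge2$ and $|\overline G|\le D^2r_D(\overline G)$. By Theorem \ref{thm:gen},
\[
d(\overline G)\,D=2m\,\frac{d(\overline G)\,|\overline G|}{p_g(S)}\le2Am .
\]
Theorem \ref{thm:groups} now gives $|\overline G|\le c^{2Am}$. By \eqref{eq:dimM},
\[
p_g(S)\le m\,|\overline G|\le(2c^{2A})^m .
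\]

For (2), we have $K_S^2\le9(p_g(S)+1)$ by \eqref{eq:BMY}, and $|G|\le A_0K_S^2$ by Proposition \ref{prop:gentype}. So both inequalities follow from (1) after enlarging $C$.

In particular, for fixed $m$ there are finitely many possibilities for $K_S^2$, for $\chi(\cO_S)$ and for the abstract group $G$. There are then finitely many possibilities for the representation $H^0(S,5K_S)$, which has dimension $\chi(\cO_S)+10K_S^2$. By Bombieri's theorem \cite{Bom73}, the system $|5K_S|$ embeds the canonical model of $S$ equivariantly in the corresponding projective space. The Hilbert polynomial of the image is determined by $K_S^2$ and $\chi(\cO_S)$. So all the canonical models in question, with their actions, are parametrized by points of the $G$-fixed loci of finitely many projective Hilbert schemes. This is the required boundedness.

The last assertion of the theorem is proved in Example \ref{ex:sharp}.
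\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main1}]
Let $S$ be minimal of general type with Property $\bigstar$. Its birational automorphisms are biregular and form a finite group $G=\Aut(S)$. So the target of a Galois rational map from $S$ is birational to $S/H$ for some $H\le G$, and the $2$-forms pulled back from it make up $H^0(S,\omega_S)^H$. Lemma \ref{lem:quotients} gives $m(S,G)\le1$. By Theorem \ref{thm:main2}, we have $p_g(S)\le C$ and $K_S^2\le C^2$. Minimal surfaces of general type with bounded invariants form finitely many deformation families \cite{Gie77}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main3}]
In this proof ``bounded'' means bounded in terms of $\mu$. If $p_g(S)=0$, then $|G|\le9A_0$ by Proposition \ref{prop:gentype} and \eqref{eq:BMY}, and we take the trivial subgroup.

Assume that $p_g(S)\ge1$, and let $V$ run over the irreducible complex representations of $G$. We have $p_g(S)\le\mu\sum_V\dim V\le\mu|G|$. Put $D=2\mu|G|/p_g(S)\ge2$. By Proposition \ref{prop:gentype}, $d(G)D\le36A_0\mu$, so $d(G)$ and $D$ are bounded.

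From $\sum_V(\dim V)^2=|G|$ we get $\sum_{\dim V>D}\dim V\le|G|/D=p_g(S)/(2\mu)$. Hence
\begin{equation}\label{eq:complexmass}
\sum_{\dim V\le D}\dim V\ \ge\ \frac{p_g(S)}{2\mu}=\frac{|G|}{D}.
\end{equation}
By Jordan's theorem there is a bounded integer $J$ such that every finite subgroup of $\GL_n(\CC)$ with $n\le D$ has an abelian subgroup of index at most $J$. Let $L$ be the intersection of all subgroups of $G$ of index at most $J$. It is normal, and its index is bounded because $d(G)$ is bounded.

The commutator subgroup $L'$ acts trivially on every $V$ of dimension at most $D$. By \eqref{eq:complexmass}, we get $|G/L'|\ge|G|/D$, that is, $|L'|\le D$. So every conjugacy class of $L$ has at most $D$ elements. The group $L$ is generated by $e=d(G)\,[G:L]$ elements, and its centre is the intersection of their centralizers. Hence the centre of $L$ has index at most $D^e$ in $L$. It is an abelian normal subgroup of $G$ of bounded index, and by Schreier's formula it has a bounded number of generators.
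\end{proof}

\section{Explicit examples}\label{sec:examples}

Our first two examples are products of curves with many involutions. Splitting the Jacobians of such curves by their automorphisms is classical, and is one of the methods of \cite{ES93}.

For $m\ge2$, choose $2m+2$ points of $\PP^1$. Let $X_m\to\PP^1$ be the largest abelian cover of exponent $2$ that is unramified outside these points. Its Galois group is $\Gamma_m\cong(\ZZ/2)^{2m+1}$, and the Riemann--Hurwitz formula gives
\[
g(X_m)=1+(m-1)4^m .
\]
A nontrivial character of $\Gamma_m$ corresponds to a subset of $2j$ branch points, with $1\le j\le m+1$. Its multiplicity in $H^0(X_m,\omega_{X_m})$ is the genus $j-1$ of the double cover branched at these points. The trivial character does not occur.

\begin{example}\label{ex:sharp}
Let $X$ be the genus two curve $y^2=x^6-1$, with $(\ZZ/2)^2$ acting by changing the signs of $x$ and $y$. The forms $dx/y$ and $x\,dx/y$ are eigenvectors with different characters. Put
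\[
S=X_m\times X,\qquad G=\Gamma_m\times(\ZZ/2)^2 .
\]
The surface $S$ is minimal of general type. Every irreducible $\QQ G$-module is one-dimensional, so $m(S,G)$ is the largest multiplicity of a character in $H^0(X_m,\omega_{X_m})\otimes H^0(X,\omega_X)$. Hence
\[
m(S,G)=m\qquad\text{and}\qquad p_g(S)=2+2(m-1)4^m>4^m .
\]
This completes the proof of Theorem \ref{thm:main2}.
\end{example}

\begin{example}\label{ex:289}
Take for $X_2$ the curve of genus $17$ branched at the sixth roots of unity. The involution $x\mapsto-x$ permutes these points, so it lifts to $X_2$. Thus $X_2$ is a Galois cover of the line with coordinate $u=x^2$.

The subsets of four branch points give $15$ elliptic quotients of $X_2$. The quotient $y^2=x^6-1$ gives two more, namely $y^2=u^3-1$ and $w^2=u(u^3-1)$. Call these curves $E_1,\dots,E_{17}$. Their $1$-forms pull back to a basis of $H^0(X_2,\omega_{X_2})$. For each $i$ there are subgroups $H_i<H_i'$ of $\Aut(X_2)$, with $[H_i':H_i]=2$, such that $X_2/H_i=E_i$ and $X_2/H_i'=\PP^1$.

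Let $S=X_2\times X_2$. Its quotient by the group
\[
\{(a,b)\in H_i'\times H_j'\ :\ a\in H_i\text{ if and only if }b\in H_j\}
\]
is the Kummer surface $(E_i\times E_j)/\pm1$. The $2$-forms of these K3 surfaces pull back to a basis of $H^0(S,\omega_S)$. So $S$ is an irregular surface of general type with Property $\bigstar$ and $p_g(S)=289$, and each piece of its transcendental cohomology comes from a K3 quotient.
\end{example}

\begin{example}
Let $S\subset\PP^3$ be the Fermat surface of degree $n\ge5$, and let $G\cong(\ZZ/n)^3$ be its group of diagonal automorphisms. The monomials $x_0^{a_0}\cdots x_3^{a_3}$ of degree $n-4$ give a basis of $H^0(S,\omega_S)$ consisting of eigenvectors. Their characters $(a_0+1,\dots,a_3+1)\bmod n$ are pairwise distinct. So the hypothesis of Theorem \ref{thm:main3} holds with $\mu=1$, while $p_g(S)=\binom{n-1}{3}$ and $|G|$ are unbounded. Thus $m(S,G)$ cannot be replaced by the largest complex multiplicity in Theorem \ref{thm:main2}.
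\end{example}

\end{document}
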